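\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\hl}{(-\Delta)^{1/2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Small optimal obstacles for the first Dirichlet eigenvalue:\\ second order asymptotics, uniqueness and limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
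We remove a set of volume $\e$ from a $C^{2,\alpha}$ box $D\subset\R^N$ so as to minimize the first Dirichlet eigenvalue. Noris, Siclari and Verzini proved that, as $\e\to0$, the optimal obstacles accumulate inside the set $M\subset\partial D$ where the gradient of the first eigenfunction of $D$ is smallest, and conjectured that they fill all of $M$. We find the second term in the expansion of the optimal eigenvalue, with no assumption on $M$, and use it to settle the conjecture. It holds whenever $M$ has zero surface measure, and then the optimal obstacle is also unique. In particular, the conjecture holds for every analytic box with connected boundary. It fails for every spherical shell, and for some smooth uniformly convex boxes arbitrarily close to a ball. For isolated minimum points with a homogeneous leading term, we determine the size and shape of the obstacle and the limit distribution of its volume.
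\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49Q10, 35P15, 35R35, 35J86.}

\section{Introduction}

In a shape optimization problem with a small volume parameter, the leading term of the optimal value usually shows where minimizers are allowed to concentrate. It does not show which of the allowed points are used, how the volume is shared among them, or what the minimizers look like. These questions belong to the next order of the expansion. We study them here for the first eigenvalue of the Dirichlet Laplacian under a volume and an inclusion constraint.

\bigskip
Let $D\subset\R^N$, $N\ge2$, be a bounded domain of class $C^{2,\alpha}$. For $0\le\e<|D|$ set
\begin{equation}\label{prob}
\la_\e:=\min\{\la_1(\Omega):\ \Omega\subset D\text{ open},\ |\Omega|\le|D|-\e\}.
\end{equation}
Existence and regularity of minimizers are due to \cite{BDM,BHP,BL,RTV}; the facts we need are stated in Appendix \ref{app}. Given a minimizer, let $\phi_\e\ge0$ be its $L^2$-normalized first eigenfunction, extended by zero. We write $\Omega_\e:=\{\phi_\e>0\}$, and call $K_\e:=\overline{D\setminus\Omega_\e}$ the optimal obstacle. On the free boundary $\partial\Omega_\e\cap D$, the gradient $|\nabla\phi_\e|$ equals a constant $\sqrt{\Lambda_\e}$.

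Let $\Gamma:=\partial D$, with outer normal $\nu$, and let $H$ be the sum of its principal curvatures, so that $H=N-1$ for the unit ball. Put
\[
g:=|\nabla\phi_0|\big|_\Gamma,\qquad m:=\min_\Gamma g>0,\qquad M:=\{g=m\},\qquad p:=\frac{g-m}{m}.
\]
Noris, Siclari and Verzini \cite[Theorems 1.1, 1.3, 1.6]{NSV} proved that $\la_\e=\la_0+m^2\e+o(\e)$ and $\Lambda_\e\to m^2$. They also proved that every Hausdorff limit $K_0$ of $K_\e$ and every corresponding weak limit $\mu_0$ of $\e^{-1}\chi_{K_\e}$ satisfy
\[
\supp\mu_0\subset K_0\subset M .
\]
In \cite[Remark 1.2]{NSV} they conjectured that $K_0=M$. We know of no later progress on this problem.

Our starting point is a variational problem on $\Gamma$. For small $\e$ the obstacle lies between $\Gamma$ and a normal graph (Lemma \ref{graph}):
\begin{equation}\label{hdef}
D\setminus\Omega_\e=\{x-t\nu(x):\ x\in\Gamma,\ 0<t\le h_\e(x)\},\qquad h_\e\ge0 .
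\end{equation}
Let $\B(V):=\int_D(|\nabla V|^2-\la_0V^2)$. For $h\in H^{1/2}(\Gamma)$, let $V_h$ minimize $\B$ among the functions $V\in H^1(D)$ with trace $h$ and $\int_DV\phi_0=0$. Define
\[
Q(h):=\B(V_h)+\int_\Gamma Hh^2,\qquad \F(h):=Q(h)+2\int_\Gamma ph,
\]
\[
E(\e):=\min\Big\{\F(h):\ h\ge0,\ \int_\Gamma h=\e\Big\}.
\]
The form $Q$ is familiar from the second shape derivative of $\la_1$, see \cite{HP}. We call $M$ \emph{thin} if the only function in $H^{1/2}(\Gamma)$ vanishing a.e.\ outside $M$ is zero, and \emph{thick} otherwise. Sets of zero surface measure are thin, and sets with interior points in $\Gamma$ are thick. The number
\begin{equation}\label{kappa}
\kappa:=\inf\Big\{Q(h):\ h\ge0,\ \int_\Gamma h=1,\ h=0\text{ a.e. on }\Gamma\setminus M\Big\}
\end{equation}
is $+\infty$ exactly when $M$ is thin.

\begin{theorem}\label{Texp}
For every bounded $C^{2,\alpha}$ domain $D$, as $\e\to0^+$, we have $E(\e)=o(\e)$, $E(\e)/\e^2\to\kappa$, and
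\[
\la_\e=\la_0+m^2\e+m^2E(\e)+o\big(|E(\e)|+\e^2\big).
\]
\end{theorem}

So the second term is much larger than $\e^2$ if and only if $M$ is thin. In that case the conjecture holds in a strong form.

\begin{theorem}\label{Tthin}
Let $M$ be thin. For all small $\e>0$ the optimal obstacle $K_\e$ is unique, and $h_\e>0$ on $M$. In particular $M\subset K_\e$, and the whole family $K_\e$ converges to $M$ in the Hausdorff sense.
\end{theorem}

\begin{corollary}\label{Can}
If $\partial D$ is real analytic and connected, then $K_\e\to M$. Unless $D$ is a ball, $K_\e$ is unique for small $\e$.
\end{corollary}

When $M$ is thick, the limit is governed by \eqref{kappa}.

\begin{theorem}\label{Tthick}
Let $M$ be thick. Then $\sqrt{\Lambda_\e}=m(1+\kappa\e+o(\e))$. Along every sequence $\e\to0^+$ with $K_\e\to K_0$ there is a subsequence such that $h_\e/\e\to h$ in $L^2(\Gamma)$, where $h$ minimizes \eqref{kappa}. Moreover $\mu_0=h\,\mathcal H^{N-1}|_\Gamma$, and for $x\in M\setminus\supp h$
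\[
\partial_\nu V_h(x)<\kappa\ \Longrightarrow\ x\in K_0,\qquad\qquad
\partial_\nu V_h(x)>\kappa\ \Longrightarrow\ x\notin K_0 .
\]
\end{theorem}

The theorem does not decide the points where $\partial_\nu V_h=\kappa$, nor which $h$ is selected when \eqref{kappa} has several minimizers. It is enough, however, to disprove the conjecture, and to show that neither hypothesis of Corollary \ref{Can} can be dropped.

\begin{theorem}\label{Tcounter}
Let $N\ge2$. In each of the following boxes, every Hausdorff limit $K_0$ is a proper subset of $M$:
\begin{enumerate}[\rm(i)]
\item every spherical shell $\{a<|X|<1\}$, $0<a<1$;
\item suitable uniformly convex $C^\infty$ domains, which can be taken arbitrarily close to the unit ball in any given $C^k$ norm.
\end{enumerate}
\end{theorem}

Finally we describe the obstacle near isolated minimum points. Let $n:=N-1$, and let $[f]^2:=\|(-\Delta)^{1/4}f\|_{L^2(\R^n)}^2$. Suppose that $M=\{x_1,\dots,x_l\}$. Let $x_i(y)$, for small $y\in T_{x_i}\Gamma\simeq\R^n$, be the point of $\Gamma$ near $x_i$ with tangential projection $x_i+y$. Assume that
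\begin{equation}\label{hom}
p(x_i(y))=P_i(y)+o(|y|^{\gamma_i}),
\end{equation}
where $P_i$ is continuous, positive for $y\ne0$, and positively homogeneous of degree $\gamma_i\ge2$. By Lemma \ref{limit}, the functional $[f]^2+2\int(P_i-1)f$ has a unique nonnegative minimizer $f_i\not\equiv0$, which has compact support. Set
\[
\gamma:=\max_i\gamma_i,\qquad I:=\{i:\gamma_i=\gamma\},\qquad \Mm:=\sum_{i\in I}\int f_i,\qquad r:=(\e/\Mm)^{\frac1{N+\gamma}} .
\]

\begin{theorem}\label{Tshape}
Assume \eqref{hom}. As $\e\to0^+$,
\[
\la_\e=\la_0+m^2\e+\Big(\frac{2(N+\gamma)}{N+2\gamma}+o(1)\Big)m^2\e\,r^\gamma,\qquad
\sqrt{\Lambda_\e}=m\big(1+r^\gamma+o(r^\gamma)\big),
\]
and $\e^{-1}\chi_{K_\e}\rightharpoonup\Mm^{-1}\sum_{i\in I}(\int f_i)\,\delta_{x_i}$. The obstacle lies within distance $O(r)$ of $M$. For $i\in I$, the functions $r^{-\gamma-1}h_\e(x_i(ry))$ converge uniformly to $f_i$, and their supports converge to $\supp f_i$ in the Hausdorff sense.
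\end{theorem}

\begin{remark}\label{Rex}
If the minima are nondegenerate, each $P_i$ is a quadratic form. By a theorem of Kitano \cite{Kit}, which builds on \cite{Dy,AJS} and answers a question of \cite{FRY}, we then have $f_i=c_i(1-\langle A_iy,y\rangle)_+^{3/2}$ with $A_i$ positive definite. So the obstacle is asymptotic to a union of caps over ellipsoids, of width of order $\e^{1/(N+2)}$ and height of order $\e^{3/(N+2)}$.

For $N=2$, the formula $\hl(1-y^2)_+^{3/2}=\frac32(1-2y^2)$ on $(-1,1)$ \cite{Dy} gives $A_i=g''(x_i)/(4m)$, $c_i=2/(3\sqrt{A_i})$ and $\int f_i=\pi m/g''(x_i)$. Hence
\[
\la_\e=\la_0+m^2\e+\frac43m^2\Big(\sum_i\frac{\pi m}{g''(x_i)}\Big)^{-1/2}\e^{3/2}+o(\e^{3/2}).
\]
If the degrees $\gamma_i$ are not all equal, then $\supp\mu_0\ne K_0=M$. Remark \ref{Rsupp} shows that this occurs.
\end{remark}

Chang-Lara and Savin \cite{CLS} observed that a one-phase problem near a fixed boundary linearizes to a thin obstacle problem, and this idea lies behind the definition of $E$. We also use the partial hodograph transform of Kinderlehrer and Nirenberg \cite{KN}; see \cite{FSV} for a related change of variables at the fixed boundary. From \cite{NSV} we use only the uniform convergence of $\phi_\e$ and the uniform $C^{1,1/2}$ bound.

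Section \ref{Sred} contains the basic properties of $h_\e$ and $E$, and Section \ref{Sexp} the proof of Theorem \ref{Texp}. In Section \ref{Sfb} we estimate $\Lambda_\e$ and obtain pointwise information near the free boundary. These estimates give Theorems \ref{Tthin} and \ref{Tthick} in Section \ref{Slim}. The counterexamples are built in Section \ref{Scount}, and Theorem \ref{Tshape} is proved in Section \ref{Sblow}.

\section{Reduction to the boundary}\label{Sred}

From now on $\e$ is small, and $c,C$ are positive constants independent of $\e$. Asymptotic statements hold for every choice of the minimizers, hence uniformly with respect to this choice. We write $\|h\|$ for the norm of $H^{1/2}(\Gamma)$, use the letters $\B,Q$ also for the associated bilinear forms, and set
\[
S=S(\e):=|E(\e)|+\e^2,\qquad \mathcal N(h):=\|h\|^2+\int_\Gamma ph,\qquad w_\e:=\phi_0-\phi_\e .
\]

In a thin collar $\{t\le t_0\}$ we identify $(x,t)$ with $X=x-t\nu(x)$, so that $t=\dist(X,\Gamma)$ is a $C^2$ function. There
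\[
dX=J(x,t)\,dx\,dt,\qquad J=1-Ht+O(t^2),\qquad |\nabla u|^2=u_t^2+|\nabla_xu|_t^2,
\]
where $J$ and the metric $|\cdot|_t$ are smooth in $t$, with $t$-derivatives continuous in $(x,t)$. Since $\phi_0\in C^2(\overline D)$ and $\Delta\phi_0=0$ on $\Gamma$, we have $\partial_t^2\phi_0=Hg$ on $\Gamma$. Thus, uniformly in $x$,
\begin{equation}\label{taylor}
\phi_0=gt+O(t^2),\qquad |\nabla\phi_0|^2=g^2+2Hg^2t+o(t),\qquad \Delta t=-H+O(t).
\end{equation}
We take $t_0$ so small that $\partial_t\phi_0\ge3m/4$ in the collar. We then fix $s_0>0$ with $\{\phi_0\le3s_0\}\subset\{t<t_0\}$, and put $\Cy:=\Gamma\times(0,s_0)$.

\begin{lemma}\label{graph}
For small $\e\ge0$, the equation $\phi_\e(x,\tau_\e(x,s))=s$ defines a function $\tau_\e\in C^1(\overline\Cy)$, and $\tau_\e\to\tau_0$ in $C^1(\overline\Cy)$. Formula \eqref{hdef} holds with $h_\e=\tau_\e(\cdot,0)$, so $\|h_\e\|_{C^1}\to0$. For $\e>0$, the function $G_\e(x):=|\nabla\phi_\e(x,h_\e(x))|^2$ satisfies
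\begin{equation}\label{compl}
G_\e\ge\Lambda_\e\ \text{ on }\Gamma,\qquad G_\e=\Lambda_\e\ \text{ on }\{h_\e>0\}.
\end{equation}
Finally, $\Lambda_\e\to m^2$ and $\sup_{\{h_\e>0\}}p\to0$.
\end{lemma}

\begin{proof}
By Theorem \ref{known}, $\phi_\e\to\phi_0$ uniformly. So every compact subset of $D$ eventually lies in $\Omega_\e$, and the convergence is smooth there. The uniform $C^{1,1/2}$ bound then gives $\sup_{\Omega_\e}|\nabla\phi_\e-\nabla\phi_0|\to0$. Hence $\partial_t\phi_\e\ge m/2$ in $\Omega_\e\cap\{t\le t_0\}$, and the claims on $\tau_\e$ and $h_\e$ follow from the implicit function theorem. The boundary conditions in Theorem \ref{known} now hold classically, which is \eqref{compl}.

We have $G_\e\to g^2$ uniformly. Evaluating \eqref{compl} at a point of $M$ gives $\Lambda_\e\le m^2+o(1)$. On $\{h_\e>0\}$ it gives $g^2=\Lambda_\e+o(1)$. The last two claims follow.
\end{proof}

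Since $\la_0$ is simple, $\B$ is coercive on $\{R\in H^1_0(D):\int R\phi_0=0\}$. Therefore $V_h$ is well defined, it is $\B$-orthogonal to this space, and $\|V_h\|_{H^1}$ is comparable to $\|h\|$. Integration by parts gives
\begin{equation}\label{Vh}
\B(\phi_0,V)=-\int_\Gamma gV\quad(V\in H^1(D)),\qquad -\Delta V_h-\la_0V_h=-\Big(\int_\Gamma gh\Big)\phi_0 .
\end{equation}
As $\int V_\psi\phi_0=0$, it follows that $Q(h,\psi)=\int_\Gamma(\partial_\nu V_h+Hh)\psi$ in the weak sense. By compactness, for each $\delta>0$,
\begin{equation}\label{ehr}
\|V_h\|_{L^2(D)}^2+\|h\|_{L^2(\Gamma)}^2\le\delta\|h\|^2+C_\delta\|h\|_{L^1(\Gamma)}^2 .
\end{equation}
So $Q$ is weakly lower semicontinuous and
\begin{equation}\label{coerc}
Q(h)\ge c\|h\|^2-C\|h\|_{L^1}^2 .
\end{equation}

\begin{lemma}\label{Elem}
The minimum $E(\e)$ is attained, and minimizers satisfy $\mathcal N(h)\le CS$. We have $S=o(\e)$ and $E(\e)/\e^2\to\kappa$. Moreover,
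\begin{align}
|E(\theta\e)-E(\e)|&\le C|\theta-1|S&&(1/2\le\theta\le2),\label{Elip}\\
E(\theta\e)&\ge\theta E(\e)-C\e^2&&(1\le\theta\le2).\label{Esup}
\end{align}
\end{lemma}

\begin{proof}
Existence, the bound on $\mathcal N(h)$ and the inequality $E\ge-C\e^2$ follow from \eqref{coerc}. Testing with $\e h$, where $h$ is a fixed Lipschitz function of mass one supported close to $M$, gives $\limsup E/\e\le2\int ph$. This is arbitrarily small, so $S=o(\e)$.

Next, $E(\e)/\e^2$ is the minimum of $Q(h)+2\e^{-1}\int ph$ over $h\ge0$ of mass one. It increases as $\e$ decreases and is at most $\kappa$. If it stays bounded, the minimizers converge weakly, along a subsequence, to a competitor for \eqref{kappa}. Hence the limit is $\kappa$.

For \eqref{Elip}, use $|\F(\theta h)-\F(h)|\le C|\theta-1|\mathcal N(h)$. Applied to a minimizer for $E(\e)$, this bounds $E(\theta\e)-E(\e)$ from above and shows that $S(\theta\e)\le CS(\e)$. Then exchange the roles of $\e$ and $\theta\e$. Finally, if $h$ is a minimizer for $E(\theta\e)$, then $\theta E(\e)\le\theta\F(h/\theta)=E(\theta\e)-(1-1/\theta)Q(h)$, and \eqref{coerc} gives \eqref{Esup}.
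\end{proof}

\section{Asymptotics of the optimal eigenvalue}\label{Sexp}

We begin with the upper bound. The competitor is defined as a positivity set, so no regularity of the minimizers of $\F$ is needed.

\begin{proposition}\label{upper}
We have $\la_\e-\la_0-m^2\e\le m^2E(\e)+o(S)$.
\end{proposition}

\begin{proof}
Let $h$ be a minimizer for $E(\e)$ and let $V:=mV_h$. Then $\|V\|_{H^1}^2\le CS=o(\e)$, and $V\to0$ locally uniformly in $D$ by \eqref{Vh}. For $\theta\in[1/2,2]$, the sets
\[
A_\theta:=\{\theta V>\phi_0\}\subset A'_\theta:=\{\theta V\ge\phi_0\}
\]
therefore lie in $\{t<\delta\}$, where $\delta=\delta_\e\to0$. Integrating $\partial_t(\theta V-\phi_0)^+$ along normal segments, we get
\[
\theta mh(x)=\int_0^\delta\chi_{A_\theta}\,(\partial_t\phi_0-\theta\partial_tV)\,dt\qquad\text{for a.e. }x .
\]
The same holds with $A_\theta'$, because $\nabla(\theta V-\phi_0)=0$ a.e.\ on $A'_\theta\setminus A_\theta$. Divide by $g$ and integrate over $\Gamma$. Since $\int mh/g=\e+O(S)$, we find
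\[
\theta\e+o(\e)=(1+o(1))|A_\theta|+O\big(|A_\theta|^{1/2}S^{1/2}\big).
\]
So both $|A_\theta|$ and $|A_\theta'|$ equal $\theta\e+o(\e)$. The number $\theta:=\sup\{\theta':|A_{\theta'}|\le\e\}$ thus tends to $1$, and $|A_\theta|\le\e\le|A'_\theta|$. Replace $h,V$ by $\theta h,\theta V$. Then $\F(h)=E(\e)+o(S)$.

Set $u:=(\phi_0-V)^+$ and $z:=(V-\phi_0)^+$. The function $u\in H^1_0(D)$ is continuous in $D$, and $|\{u>0\}|\le|D|-\e$. Also $\|u\|_{L^2}\ge\int u\phi_0\ge1$. Hence, by \eqref{Vh},
\[
\la_\e-\la_0\le\B(u)=\B(\phi_0-V)-\B(z)=\B(V)+2m\int_\Gamma gh-\int_D|\nabla z|^2+\la_0\int_Dz^2 .
\]
Since $|\{z>0\}|\le\e$ and $z$ has trace $mh$,
\[
\int_D|\nabla z|^2+m^2\e\ge-2m\int_D\nabla z\cdot\nabla t=2m^2\int_\Gamma h+2m\int_Dz\,\Delta t .
\]
By the H\"older and Sobolev inequalities, $\int z^2\le\int_{\{z>0\}}V^2=o(S)$. Therefore
\begin{equation}\label{up1}
\la_\e-\la_0-m^2\e\le m^2\B(V_h)+2m^2\int_\Gamma ph-2m\int_Dz\,\Delta t+o(S).
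\end{equation}

To compute the last integral, let $\omega(x):=\int_0^\delta|\partial_tV|\,dt$, so that $\int_\Gamma\omega^2\le C\delta S=o(S)$. On the normal segment at $x$,
\[
(mh-\omega-\phi_0)^+\le z\le(mh+\omega-\phi_0)^+,
\]
and $z$ vanishes at $t=\delta$. As $\phi_0=(1+o(1))gt$ there, we obtain
\[
\int_0^\delta z\,dt=\frac{m^2h^2}{2g}+o(h^2)+O(h\omega+\omega^2).
\]
By \eqref{taylor}, $-2m\int z\Delta t=m^2\int_\Gamma H\frac mg h^2+o(S)$. The factor $m/g=1+O(p)$ can be dropped. Indeed, for small $a>0$ the space $H^{1/2}(\Gamma)$ embeds in $L^{(2-a)/(1-a)}(\Gamma)$, and so
\[
\int_\Gamma ph^2\le C\Big(\int_\Gamma ph\Big)^a\|h\|^{2-a}\le CS^{1+a/2}=o(S).
\]
The right-hand side of \eqref{up1} is thus $m^2\F(h)+o(S)$.
\end{proof}

For the lower bound, define $\Phi(x,t):=(x,t+(1-t/t_0)h_\e(x))$ in the collar and $\Phi:=\mathrm{id}$ elsewhere. This is a bi-Lipschitz map of $D$ onto $\Omega_\e$, with $\|\nabla\Phi-\mathrm{Id}\|_\infty\to0$. The trace of $w_\e\circ\Phi$ is $mk_\e$, where by Lemma \ref{graph}
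\begin{equation}\label{kdef}
k_\e(x):=\phi_0(x,h_\e(x))/m=(1+o(1))\,h_\e(x)\qquad\text{uniformly on }\Gamma .
\end{equation}

\begin{proposition}\label{lower}
We have $\la_\e-\la_0-m^2\e=m^2E(\e)+o(S)$, and
\[
\F(k_\e)=E(\e)+o(S),\qquad \mathcal N(k_\e)\le CS,\qquad \|w_\e\circ\Phi-mV_{k_\e}\|_{H^1(D)}^2=o(S).
\]
In particular, $\|w_\e\|^2_{H^1(\Omega_\e)}+\|w_\e\|_{L^2(D)}^2\le CS$.
\end{proposition}

\begin{proof}
Write $k=k_\e$, $w=w_\e$ and $\tilde w=w\circ\Phi$. By \eqref{Vh} and the normalization of the eigenfunctions,
\begin{equation}\label{exact}
\la_\e-\la_0=\B(\phi_\e)=\B(w),\qquad \int_Dw\phi_0=\frac12\int_Dw^2 .
\end{equation}
On $K_\e$ we have $w=\phi_0$, and on $\{h_\e>0\}$ we have $g=m+o(1)$. Hence \eqref{taylor} and \eqref{kdef} give
\[
\int_{K_\e}\big(|\nabla w|^2-\la_0w^2-m^2\big)=m^2\int_\Gamma(2pk+Hk^2)+o(\mathcal N(k)).
\]
By a change of variables, $\int_{\Omega_\e}(|\nabla w|^2-\la_0w^2)=\B(\tilde w)+o(\|\tilde w\|_{H^1}^2)$.

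Since $\int_{K_\e}\phi_0^2\le C\int k^3=o(\|k\|)$ and $w\to0$ uniformly, the second identity in \eqref{exact} shows that $a:=\int_D\tilde w\phi_0=o(\|\tilde w\|_{H^1})$. Write
\[
\tilde w=mV_k+a\phi_0+R,\qquad R\in H^1_0(D),\quad\int_DR\phi_0=0 .
\]
Then $\|\tilde w\|_{H^1}\le C(\|k\|+\|R\|_{H^1})$ and $\B(\tilde w)=m^2\B(V_k)+\B(R)-2am\int gk$. Altogether,
\[
\la_\e-\la_0-m^2\e=m^2\F(k)+\B(R)+o\big(\mathcal N(k)+\|R\|_{H^1}^2\big).
\]
We have $\B(R)\ge c\|R\|^2_{H^1}$ and $\int k=(1+o(1))\e$. So Proposition \ref{upper} and \eqref{coerc} give $\mathcal N(k)+\|R\|_{H^1}^2\le CS$, while \eqref{Elip} gives $\F(k)\ge E(\e)-o(S)$. A second comparison with Proposition \ref{upper} yields $\F(k)=E(\e)+o(S)$ and $\|R\|^2_{H^1}=o(S)$. All the claims follow.
\end{proof}

Lemma \ref{Elem} and Proposition \ref{lower} prove Theorem \ref{Texp}.

\begin{remark}
In \cite[Theorem 1.3]{NSV} the integrals of $|\nabla w_\e|^2$ over $\Omega_\e$ and over $D$ are stated to be asymptotic to $m^2\e$ and $2m^2\e$. Proposition \ref{lower} and \eqref{exact} show that these values should read $o(\e)$ and $m^2\e+o(\e)$. We do not use those two formulas.
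\end{remark}

\section{Uniform estimates near the free boundary}\label{Sfb}

Suppose that $u(x,\tau(x,s))=s$ with $\tau_s>0$. The integral of $|\nabla u|^2-\la u^2$ over $\{0<u<s_0\}$ is then
\[
I_\la(\tau):=\int_\Cy J(x,\tau)\Big(\frac{1+|\nabla_x\tau|_\tau^2}{\tau_s}-\la s^2\tau_s\Big)dx\,ds .
\]
The integrand is smooth in $(\tau,\nabla\tau)$. It is locally uniformly convex in $\nabla\tau$ on $\{\tau_s>0\}$.

\begin{lemma}\label{lin}
Let $\eta\in H^1(\Cy)$ vanish near $s=s_0$. For small $\e\ge0$,
\begin{equation}\label{first}
I'_{\la_\e}(\tau_\e)[\eta]=\int_\Gamma G_\e\,J(x,h_\e)\,\eta(x,0)\,dx .
\end{equation}
Let $(\tau^i,\la^i,h^i,G^i)$, $i=1,2$, come from any two minimizers with small parameters $\e^i\ge0$. Then $\xi:=\tau^1-\tau^2$ and $\ell:=\la^1-\la^2$ satisfy
\begin{equation}\label{diff}
\int_\Cy(A\nabla\xi+\xi\mathbf b+\ell\mathbf f)\cdot\nabla\eta+(\mathbf c\cdot\nabla\xi+d\xi+\ell f)\eta
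=\int_\Gamma\big(G^1J(x,h^1)-G^2J(x,h^2)\big)\eta ,
\end{equation}
where all coefficients are uniformly bounded and $A$ is uniformly positive definite.
\end{lemma}

\begin{proof}
If $\eta\in C^1_c(\Cy)$, then $\tau_\e+\vartheta\eta$ corresponds to a perturbation of $\phi_\e$ that is compactly supported in $\Omega_\e$ and of size $O(\vartheta)$ in $H^1$. The first variation vanishes by the equation for $\phi_\e$. For a general $C^1$ function $\eta$, cut off at distance $\delta$ from $\{s=0\}$ and let $\delta\to0$. The derivative of the integrand with respect to $\tau_s$ is continuous up to $s=0$, where it equals $-JG_\e$. This gives \eqref{first}, which extends to $H^1$ by density. Subtracting two such identities and applying the mean value theorem gives \eqref{diff}.
\end{proof}

Put $\xi_\e:=\tau_\e-\tau_0$. Since $w_\e(x,\tau_\e)=\phi_0(x,\tau_\e)-\phi_0(x,\tau_0)$, we have
\begin{equation}\label{wxi}
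w_\e(x,\tau_\e(x,s))=\big(\partial_t\phi_0(x,\tau_0(x,s))+o(1)\big)\,\xi_\e(x,s).
\end{equation}
Expressing $\nabla\tau$ through $\nabla\phi$ also gives $|\nabla\xi_\e|\le C(|\nabla w_\e|(x,\tau_\e)+|\xi_\e|)$. By Proposition \ref{lower},
\begin{equation}\label{xiH1}
\|\xi_\e\|_{H^1(\Cy)}^2\le CS .
\end{equation}
We first use this to estimate $\sigma_\e:=\sqrt{\Lambda_\e}/m-1$.

\begin{lemma}\label{mult}
We have $|\sigma_\e|\le CS/\e$. If $M$ is thin, then $\sigma_\e\ge S/(3\e)$. If, for some $q$, $E(\theta\e)=\theta^qE(\e)+o(S)$ for every fixed $\theta$, then $\sigma_\e=qE(\e)/(2\e)+o(S/\e)$.
\end{lemma}

\begin{proof}
Fix a smooth cutoff $\zeta(s)$, equal to $1$ on $[0,s_0/2]$ and to $0$ near $s_0$. Let $|\vartheta|\le3/4$. As $\|\xi_\e\|_{C^1}\to0$, the function $\tau_\e+\vartheta\zeta\xi_\e$ is increasing in $s$. It defines a Lipschitz function $u\in H^1_0(D)$, equal to $\phi_\e$ on $\{\phi_\e\ge s_0\}$, whose zero set is the layer of height $(1+\vartheta)h_\e$. The volume $\e'$ of this layer satisfies
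\[
\e'-\e=\vartheta\int_\Gamma J(x,h_\e)h_\e+O(\vartheta^2S),\qquad \e'-\e=(1+o(1))\vartheta\e .
\]
Taylor's formula for $I_{\la_\e}$, together with \eqref{first}, \eqref{compl} and \eqref{xiH1}, gives
\[
\int_D(|\nabla u|^2-\la_\e u^2)=\Lambda_\e(\e'-\e)+O(\vartheta^2S),\qquad \int_Du^2=1+O(|\vartheta|S^{1/2}).
\]
Since $\e\le S^{1/2}$, we deduce that $\la_{\theta\e}\le\la_\e+\Lambda_\e(\theta-1)\e+C(\theta-1)^2S$ for $|\theta-1|\le1/2$. By Theorem \ref{Texp}, for each fixed such $\theta$,
\[
E(\theta\e)-E(\e)\le\sigma_\e(2+\sigma_\e)(\theta-1)\e+C(\theta-1)^2S+o(S).
\]
Recall that $\sigma_\e\to0$. The first claim follows from \eqref{Elip} with $\theta=1\pm1/2$. If $M$ is thin, then $\e^2=o(S)$ and $E=S+o(S)$. So \eqref{Esup}, with $\theta\downarrow1$ after $\e\to0$, gives $\liminf\e\sigma_\e/S\ge1/2$. For the last claim, let $\theta\to1$ from both sides.
\end{proof}

For $x\in\Gamma$ and small $\rho$, let $\Cy_\rho(x):=(\Gamma\cap B_\rho(x))\times(0,\rho)$ and $a_\rho(x)^2:=\rho^{-N}\int_{\Cy_{4\rho}(x)}\xi_\e^2$.

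\begin{lemma}\label{point}
On $\{h_\e=0\}$ we have $\sqrt{G_\e}\le g+CS^{1/2}$. Moreover, for some $\alpha'>0$ independent of $\e$,
\begin{align}
\sup_{\Cy_\rho(x)}\xi_\e&\le C\big(a_\rho(x)+\rho S/\e\big),\label{sup}\\
\rho^{\alpha'}[\xi_\e]_{C^{0,\alpha'}(\Cy_\rho(x))}&\le C\Big(a_\rho(x)+\rho S/\e+\rho\sup_{\Gamma\cap B_{4\rho}(x)}p\Big).\label{hold}
\end{align}
\end{lemma}

\begin{proof}
The function $z:=(\phi_\e-\phi_0)^+\in H^1_0(D)$ satisfies $-\Delta z\le\la_0z+C\e$ weakly in $D$, and $\|z\|_{L^2}\le CS^{1/2}$. By \cite[Theorem 8.15]{GT}, $z\le CS^{1/2}$. Comparison with the torsion function of $D$ then gives $z\le CS^{1/2}\dist(\cdot,\Gamma)$, which proves the first claim.

Combining this with \eqref{compl}, Lemma \ref{mult} and $\e\le S^{1/2}\le S/\e$, we get
\[
-C(S/\e+p)\le G_\e-g^2\le CS/\e\qquad\text{on }\Gamma .
\]
Apply \eqref{diff} to $\xi_\e$, with $|\ell|\le C\e$. The boundary datum is $(G_\e-g^2)J+b\,\xi_\e$, with $b=b(x)$ bounded. Boundary integrals can be rewritten as bulk integrals through $\int_\Gamma b\psi=-\int_\Cy b\,\partial_s\psi$. After even reflection in $s$, the function $\xi_\e$ therefore solves a uniformly elliptic equation in divergence form, with bounded coefficients and data bounded by $C(S/\e+p)$. Using only the upper bound on $G_\e-g^2$, it is a subsolution with data bounded by $CS/\e$. Now \eqref{sup} and \eqref{hold} are the De Giorgi--Nash--Moser estimates \cite[Theorems 8.17, 8.22]{GT}.
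\end{proof}

The last tool is a criterion for a boundary point to be left uncovered.

\begin{lemma}\label{barrier}
There are $c_0,C_0>0$ with the following property. Let $x_0\in\Gamma$, $\beta\in\R$ and $\rho,\eta>0$ satisfy $\rho+|\beta|+\eta/\rho\le c_0$, $|\beta|\rho^2\le\eta$ and $h_\e(x_0)<\rho$. If
\[
w_\e\le\beta t+\eta\ \text{ in }\Omega_\e\cap B_\rho(x_0),\qquad g-\sqrt{\Lambda_\e}-\beta>C_0\eta/\rho\ \text{ on }\Gamma\cap B_{2\rho}(x_0),
\]
then $h_\e(x_0)=0$.
\end{lemma}

\begin{proof}
Let $\Psi:=\beta t+\eta\rho^{-2}\big(|X-x_0|^2+L\,t(\rho-t)\big)$. In $\Omega_\e\cap B_\rho(x_0)$ we have
\[
-\Delta w_\e\le\la_0w_\e\le C\eta\rho^{-2},\qquad \Delta\Psi\le(C-L)\eta\rho^{-2}.
\]
Fix $L$ large, so that $w_\e-\Psi$ is subharmonic. This function is nonpositive on the parts of the boundary lying in $\partial B_\rho(x_0)$ or in $\Gamma$. A positive maximum would therefore be attained at a point $(x,t)\in B_\rho(x_0)$ with $t=h_\e(x)>0$. At such a point $mt/2\le\phi_0=w_\e\le\beta t+\eta$, so $t\le C\eta$, and
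\[
g(x)-C\eta-\sqrt{\Lambda_\e}\le\partial_tw_\e\le\partial_t\Psi\le\beta+(2+L)\eta/\rho .
\]
This is impossible if $C_0$ is large. Hence $w_\e\le\Psi$. At $(x_0,t)$ with $t=h_\e(x_0)$, this gives $mt/2\le(1+L)c_0t$. So $t=0$ if $c_0$ is small.
\end{proof}

\section{Uniqueness and limits of the obstacles}\label{Slim}

\begin{proof}[Proof of Theorem \ref{Tthin}]
Suppose that $h_\e(x)=0$ at some $x\in M$. By \eqref{compl} and Lemmas \ref{mult} and \ref{point},
\[
\frac{mS}{3\e}\le m\sigma_\e\le\sqrt{G_\e(x)}-m\le CS^{1/2},
\]
so $S\le C\e^2$. This fails for small $\e$, because $\kappa=+\infty$. Thus $h_\e>0$ on $M$, and Lemma \ref{graph} gives $K_\e\to M$.

For uniqueness, suppose that there are two different optimal eigenfunctions $\phi^1,\phi^2$ for a sequence of values $\e\to0$. Let $a:=\|\phi^1-\phi^2\|_{L^2(D)}>0$ and $\xi:=\tau^1-\tau^2$, and write $J^i=J(x,h^i)$. In the collar both functions are Lipschitz, and increase in $t$ with slope at least $m/2$ where positive. It follows that
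\begin{equation}\label{comp}
\|\xi\|_{L^2(\Cy)}\le Ca,\qquad \int_{\{\max(\phi^1,\phi^2)<s\}}|\phi^1-\phi^2|^2\le C\int_{\Gamma\times(0,s)}\xi^2\quad(0<s<s_0).
\end{equation}

Test \eqref{diff}, in which now $\ell=0$, with $\zeta^2\xi$, where $\zeta$ is the cutoff from Lemma \ref{mult}. By \eqref{compl}, the right-hand side is at most
\[
\Lambda^1\int_\Gamma J^1(h^1-h^2)-\Lambda^2\int_\Gamma J^2(h^1-h^2).
\]
The two obstacles have the same volume, that is, $\int_\Gamma\int_{h^2}^{h^1}J\,dt\,dx=0$. So each of these terms is $O(\int_\Gamma\xi^2)$. Let $\Cy':=\Gamma\times(0,s_0/2)$. Ellipticity and the trace inequality $\int_\Gamma\xi^2\le\delta\int_{\Cy'}|\nabla\xi|^2+C_\delta\int_{\Cy'}\xi^2$ now give
\[
\|\xi\|_{H^1(\Cy')}\le C\|\xi\|_{L^2(\Cy)}\le Ca .
\]

Along a subsequence, $\xi/a\rightharpoonup\bar\xi$ in $H^1(\Cy')$. The supports of $h^1$ and $h^2$ shrink to $M$, so the trace of $\bar\xi$ on $\Gamma$ vanishes outside $M$. As $M$ is thin, this trace is zero.

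Likewise $(\phi^1-\phi^2)/a\to U$ locally smoothly in $D$, with $-\Delta U=\la_0U$. Near $\Gamma$ we have $U=-\partial_t\phi_0\,\bar\xi(x,\phi_0)$, so $U\in H^1_0(D)$. The last integral in \eqref{comp} is at most $Csa^2$ for $s<s_0/2$, so the convergence is strong in $L^2(D)$. Thus $\|U\|_{L^2}=1$. On the other hand, $\int(\phi^1-\phi^2)(\phi^1+\phi^2)=0$ gives $\int U\phi_0=0$. This contradicts the simplicity of $\la_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Can}]
The function $g$ is analytic on the connected manifold $\Gamma$. So either $M$ has zero measure, and Theorem \ref{Tthin} applies, or $g$ is constant. In the second case $D$ is a ball, by Serrin's theorem \cite{Se}. Then $\Omega_\e$ is a smaller ball, by the Faber--Krahn inequality, and $K_\e\supset\Gamma=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tthick}]
Here $E(\e)=\kappa\e^2+o(\e^2)$ and $S\le C\e^2$. Lemma \ref{mult} with $q=2$ gives $\sigma_\e=\kappa\e+o(\e)$.

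By Proposition \ref{lower}, a subsequence of $k_\e/\e$ converges weakly in $H^{1/2}(\Gamma)$ to some $h\ge0$ of mass one, with $\int ph=0$ and $Q(h)\le\kappa$. So $h$ minimizes \eqref{kappa}. By \eqref{kdef}, $h_\e/\e\to h$ in $L^2(\Gamma)$, which identifies $\mu_0$. Proposition \ref{lower} also gives $w_\e/\e\to mV_h$ in $L^2(D)$. Since $-\Delta w_\e=\la_0w_\e+O(\e)$ in $\Omega_\e$, the convergence is locally uniform in $D$.

Let $x_0\in M\setminus\supp h$. Near $x_0$, the function $V_h$ vanishes on $\Gamma$ and is $C^1$ up to $\Gamma$.

Suppose first that $x_0\notin K_0$. Then $h_\e=0$ in a fixed neighbourhood of $x_0$, and boundary estimates give $w_\e/\e\to mV_h$ in $C^1$ there. Hence
\[
m\big(1+\kappa\e+o(\e)\big)=\sqrt{\Lambda_\e}\le\partial_t\phi_\e(x_0)=m+\e m\,\partial_\nu V_h(x_0)+o(\e),
\]
and so $\partial_\nu V_h(x_0)\ge\kappa$. This proves the first implication.

Now suppose that $\partial_\nu V_h(x_0)>\kappa$. By \eqref{wxi}, $\xi_\e/\e$ converges in $L^2(\Cy)$ to a function that is $O(s)$ near $x_0$. So \eqref{sup} shows that, for each small $\delta$, $\xi_\e/\e\le C\delta+o(1)$ on the part of $\{s<\delta\}$ near $x_0$. Together with the interior convergence, this gives
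\[
w_\e\le\e mV_h+o(\e)\qquad\text{uniformly in }\Omega_\e\cap B,
\]
for a fixed small ball $B$ centred at $x_0$. Take $\beta:=-\e m\,\partial_\nu V_h(x_0)$ and $\eta:=\delta\rho\e$. Choose first $\delta$ with $C_0\delta<m(\partial_\nu V_h(x_0)-\kappa)$, and then $\rho$ small. For small $\e$ we have $w_\e\le\beta t+\eta$ in $\Omega_\e\cap B_{2\rho}(x_0)$, and
\[
g-\sqrt{\Lambda_\e}-\beta\ge\e m\big(\partial_\nu V_h(x_0)-\kappa-o(1)\big)>C_0\eta/\rho .
\]
Lemma \ref{barrier} applies at every point of $\Gamma\cap B_\rho(x_0)$. So $h_\e=0$ there, and $x_0\notin K_0$.
\end{proof}

\section{Boxes in which the conjecture fails}\label{Scount}

Let $\Sp$ be the unit sphere, with variable $\theta$. If $h$ minimizes \eqref{kappa}, then $Q(h+\vartheta\psi)\ge\kappa(1+\vartheta\int\psi)^2$ for $\vartheta\ge0$ and all $\psi\ge0$ vanishing outside $M$. Therefore
\begin{equation}\label{VI}
Q(h)=\kappa,\qquad Q(h,\psi)\ge\kappa\int_\Gamma\psi\quad\text{for all such }\psi .
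\end{equation}
The first example is related to the classical fact that moving a spherical hole off centre lowers the first eigenvalue; see \cite{HKK}.

\begin{proof}[Proof of Theorem \ref{Tcounter}\,{\rm(i)}]
Write $\phi_0=\varphi(|X|)$. By the radial equation, $\varphi'$ changes sign exactly once, and $\varphi'^2+\la_0\varphi^2$ is strictly decreasing. So $M=\Sp$, the outer sphere. We extend functions on $\Sp$ by zero to the inner sphere.

Let $W:=(-\varphi')^+\theta_1$. In the outer part of the shell, where $\varphi'<0$, it equals $-\partial_1\phi_0$, and it satisfies $\partial_\nu W+HW=0$ on $\Sp$. Hence $\B(W)+\int_\Gamma HW^2=0$. Moreover $W$ has trace $m\theta_1$ and is orthogonal to $\phi_0$. It vanishes on an open set, so it differs from the analytic function $V_{m\theta_1}$. Thus $Q(\theta_1)<0$.

Let $e$ be the constant $1/|\Sp|$ on $\Sp$. As $V_e$ is radial, $Q(e,\psi)=Q(e)\int\psi$ for $\psi$ supported on $\Sp$. Consequently
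\[
\kappa\le Q(e+e\theta_1)=Q(e)+e^2Q(\theta_1)<Q(e).
\]

Let $h$ be the minimizer given by Theorem \ref{Tthick}, and let $\mu:=\partial_\nu V_h+Hh-\kappa$. By \eqref{VI}, $V_h$ solves the Signorini problem $h\ge0$, $\mu\ge0$, $h\mu=0$ on $\Sp$. Solutions of this problem are $C^1$ up to the boundary \cite{Kin,Ur}. (The substitution $|X|^{N-1}V_h-\kappa(|X|-1)$ removes the lower order terms from the boundary condition.) So $\mu$ is continuous, and
\[
\int_\Sp\mu e=Q(h,e)-\kappa=Q(e)-\kappa>0 .
\]
On the nonempty open set $\{\mu>0\}$ we have $h=0$ and $\partial_\nu V_h>\kappa$. By Theorem \ref{Tthick}, this set does not meet $K_0$.
\end{proof}

For the convex example we need the form $Q$ of the unit ball. The operator $Lh:=\partial_\nu V_h+Hh$ acts on spherical harmonics of degree $j$ as multiplication by a number $q_j$. Using the solutions $X\cdot\nabla\phi_0+\frac N2\phi_0$ and $\partial_1\phi_0$, one finds $q_0=1+N/2$ and $q_1=0$. For $j\ge1$,
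\[
q_j=N-1+\min_{\psi(1)=1}\int_0^1\Big(\psi'^2+\Big(\frac{j(j+N-2)}{\varrho^2}-\la_0\Big)\psi^2\Big)\varrho^{N-1}d\varrho ,
\]
which increases strictly with $j$. So $q_j>0$ for $j\ge2$.

The next lemma prescribes $g$ near the ball. Its proof follows the perturbation scheme of Pacard and Sicbaldi \cite{PS}.

\begin{lemma}\label{construct}
Let $f,b\ge0$ be smooth functions of $\theta_N$ with $\int_\Sp f\theta_N>0>\int_\Sp b\,\theta_N$, and let $k\ge2$. There are $\delta,\beta>0$ and $\rho\in C^\infty(\Sp)$, with arbitrarily small $C^{k,\alpha}$ norm, such that the box $D_\rho$ bounded by $\{(1+\rho(\theta))\theta\}$ satisfies
\[
g\big((1+\rho(\theta))\theta\big)=g_0\big(1+\delta f(\theta)+\beta b(\theta)\big).
\]
Here $g_0$ is the value of $g$ for the unit ball.
\end{lemma}

\begin{proof}
We work with functions of $\theta_N$. Let $\mathcal G(\rho)$ be the left-hand side. By Schauder theory and the simplicity of the eigenvalue, $\mathcal G$ is a $C^1$ map from a neighbourhood of $0$ in $C^{k,\alpha}$ to $C^{k-1,\alpha}$. The shape derivative of the eigenfunction in the direction $\rho$ is $g_0V_\rho$, and so $\mathcal G'(0)=-g_0L$.

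The operator $L$ is a compact perturbation of the Dirichlet-to-Neumann map, so it is Fredholm of index zero. Its kernel is spanned by $\theta_N$, and its range is $\theta_N^\perp$. Hence $(\rho,\beta)\mapsto L\rho+\beta b$ is an isomorphism from $\theta_N^\perp\times\R$ onto $C^{k-1,\alpha}$. The implicit function theorem gives solutions $(\rho(\delta),\beta(\delta))$ with
\[
\beta'(0)=-\int f\theta_N\Big/\int b\,\theta_N>0 .
\]
Take $\delta>0$ small. On $\partial D_\rho$, $|\nabla\phi_0|$ equals a smooth positive function of $X/|X|$, so $\partial D_\rho$ is $C^\infty$ by \cite{KN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcounter}\,{\rm(ii)}]
For $j\ge3$ put
\[
U:=\{\theta_N>1/2\},\qquad Z_j:=\{\theta\in U:\ j\theta_N\in\mathbb Z\},\qquad O_j:=\{\theta_N<-1+1/j\}.
\]
Apply Lemma \ref{construct} with $\{f>0\}=U\setminus Z_j$ and $\{b>0\}=O_j$. We obtain smooth boxes $D_j$ converging to the ball in $C^{k,\alpha}$, hence uniformly convex for large $j$. Identifying $\partial D_j$ with $\Sp$, their minimum sets are
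\[
M_j=\big(\Sp\setminus(U\cup O_j)\big)\cup Z_j .
\]
We pull $D_j$ back to the ball by diffeomorphisms tending to the identity in $C^{2,\alpha}$. The forms $Q_j$ then converge in norm to the form $Q$ of the ball. All the sets $M_j$ contain a fixed band around the equator. So they are thick and, by \eqref{coerc}, the constants $\kappa_j$ are bounded.

Suppose that, for infinitely many $j$, some Hausdorff limit of optimal obstacles in $D_j$ equals $M_j$. Let $h_j$ be the corresponding minimizer from Theorem \ref{Tthick}. It vanishes a.e.\ in the open set $U$, so that theorem gives
\begin{equation}\label{Zj}
\partial_\nu V_{h_j}\le\kappa_j\qquad\text{on }Z_j .
\end{equation}
Along a subsequence, $\kappa_j\to\bar\kappa$ and $h_j\rightharpoonup h$ in $H^{1/2}(\Sp)$. Here $\int h=1$, $h=0$ in $U$, and $Q(h)\le\bar\kappa$. The function $h$ is not affine, so it has a nonzero component of degree at least two. Therefore
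\begin{equation}\label{big}
\bar\kappa\ge Q(h)>q_0/|\Sp| .
\end{equation}

Let $\psi:=\theta_N-1/2$. By boundary estimates, $V_{h_j}\to V_h$ in $C^1$ near every point of $U$. The sets $Z_j$ become dense in $U$, so \eqref{Zj} gives $\partial_\nu V_h\le\bar\kappa$ in $U$. Testing with $(\psi-\delta)^+$ and letting $\delta\to0$, we obtain
\[
Q(h,\psi^+)\le\bar\kappa\int\psi^+ .
\]
On the other hand, \eqref{VI} passes to the limit for nonnegative test functions that vanish in $U$ and near the south pole. A point has zero $H^{1/2}$ capacity in $\Sp$, so such functions approximate $\psi^-$. Hence
\[
Q(h,\psi^-)\ge\bar\kappa\int\psi^- .
\]
Subtracting, and using $L\theta_N=0$, we get
\[
-\frac{q_0}2=Q(h,\psi)\le\bar\kappa\int_\Sp\psi=-\frac{\bar\kappa|\Sp|}2 ,
\]
which contradicts \eqref{big}. So $D_j$ has the required property for all large $j$.
\end{proof}

\begin{remark}\label{Rsupp}
In Lemma \ref{construct} take $f=(1-\theta_N)(1+\theta_N)^2$ and $b=(1-\theta_N)^3(1+\theta_N)^2$. Then $M$ consists of the two poles, with degree $2$ at the north pole and degree $4$ at the south pole. By Theorems \ref{Tthin} and \ref{Tshape}, $K_0$ contains both poles, while $\mu_0$ is the Dirac mass at the south pole.
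\end{remark}

\section{Blow-up at isolated minimum points}\label{Sblow}

Let $P$ be as in \eqref{hom}, of degree $\gamma\ge2$. Consider $\mathcal J(f):=[f]^2+2\int(P-1)f$ on the class of $f\in H^{1/2}(\R^n)$ with $f\ge0$ and $\int Pf<\infty$.

\begin{lemma}\label{limit}
The functional $\mathcal J$ has a unique minimizer $f$. It is nonzero, bounded and compactly supported, and
\begin{equation}\label{lim1}
[f]^2+2\int Pf=\frac{2(N+\gamma)}{N+2\gamma}\int f,\qquad \hl f+P-1>0\ \text{ outside }\supp f .
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $[\,\cdot\,]^2$. Suppose that $\bar f$ is admissible and $\hl\bar f\ge1-P$ weakly. For any admissible $f$, put $v:=(f-\bar f)^+$. Then $\langle f-v,v\rangle\ge\langle\bar f,v\rangle\ge\int(1-P)v$, and so
\begin{equation}\label{trunc}
\mathcal J(\min\{f,\bar f\})\le\mathcal J(f)-[v]^2 .
\end{equation}
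Since $1-P\le a-b|y|^2$ for some $a,b>0$, Theorem \ref{kitano} provides such an $\bar f$, bounded and with compact support. We may therefore minimize over $f\le\bar f$. The direct method and strict convexity give a unique minimizer, and $\hl f\ge1-P$ weakly. It is nonzero because $P(0)=0$.

Differentiating $\mathcal J$ along $\theta f$ and along $f(\cdot/\theta)$ at $\theta=1$ gives
\[
[f]^2+\int Pf=\int f,\qquad (n-1)[f]^2+2(n+\gamma)\int Pf=2n\int f .
\]
These imply the identity in \eqref{lim1}.

For $\theta>1$, the function $f_\theta:=\theta^{\gamma+1}f(\cdot/\theta)$ satisfies $\hl f_\theta\ge\theta^\gamma-P$. So $f\le f_\theta$, by \eqref{trunc}. If $y\notin\supp f$, then $y\notin\supp f_\theta$ for $\theta$ close to $1$. The integral formula for $\hl$ then gives $\hl f(y)\ge\hl f_\theta(y)>1-P(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tshape}]
Let $W_i$ be the Poisson extension of $f_i$ to $\R^N_+$, so that $\int|\nabla W_i|^2=[f_i]^2$. Let $\mathcal J_i$ be the functional associated with $P_i$, and set
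\[
e:=\sum_{i\in I}\Big([f_i]^2+2\int P_if_i\Big)=\frac{2(N+\gamma)}{N+2\gamma}\,\Mm .
\]
Recall that $\e=\Mm r^{N+\gamma}$. In particular, $\e^2=o(r^{N+2\gamma})$.

\emph{Step 1: upper bound for $E$.} Since $|W_i(Y)|\le C(1+|Y|)^{-n}$, we can cut $W_i$ off far away, keeping its trace and changing its energy arbitrarily little. Call the result $\widehat W_i$. Define $U(x_i(y),t):=r^{\gamma+1}\widehat W_i(y/r,t/r)$ near each $x_i$ with $i\in I$, and $U:=0$ elsewhere. Its trace $h$ has mass $(1+o(1))\e$. With $a:=\int U\phi_0=o(\e)$, we have
\[
\B(V_h)\le\B(U-a\phi_0)=\B(U)+o(\e^2).
\]
Scaling, \eqref{hom} and \eqref{Elip} now give $\limsup r^{-N-2\gamma}E(\e)\le e$. In particular, $S\le Cr^{N+2\gamma}$.

\emph{Step 2: lower bound for $E$.} For every $i$, consider $r^{-\gamma-1}V_{k_\e}(x_i(ry),rt)$. By Proposition \ref{lower}, these functions have bounded Dirichlet energy on half-balls, and their traces are bounded in $L^1$. Along a subsequence they converge weakly in $H^1_{\rm loc}$ to some $W_i^*$, and the traces converge in $L^2_{\rm loc}$ to some $f_i^*\ge0$.

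The mass of $k_\e$ on $\{p>Rr^\gamma\}$ is at most $CS/(Rr^\gamma)\le C\e/R$. For fixed $R$, the set $\{p\le Rr^\gamma\}$ lies in balls around the points $x_i$, of radius $O(r)$ if $i\in I$ and $o(r)$ otherwise. The balls of radius $o(r)$ carry mass $o(\e)$, by the local $L^2$ bound. Hence $\sum_{i\in I}\int f_i^*=\Mm$.

By \eqref{ehr}, the zero order terms in $Q(k_\e)$ are $o(r^{N+2\gamma})$. Proposition \ref{lower} and lower semicontinuity give
\[
\liminf\frac{E(\e)}{r^{N+2\gamma}}\ge\sum_{i\in I}\Big(\int|\nabla W_i^*|^2+2\int P_if_i^*\Big)\ge\sum_{i\in I}\mathcal J_i(f_i^*)+2\Mm\ge e .
\]
By Step 1, all these inequalities are equalities. So $f_i^*=f_i$ and $W_i^*=W_i$ for $i\in I$, the whole family converges, and $E(\e)=(e+o(1))r^{N+2\gamma}$. This gives the expansion of $\la_\e$ and the limit of $\e^{-1}\chi_{K_\e}$. Lemma \ref{mult} with $q=(N+2\gamma)/(N+\gamma)$ gives $\sigma_\e=(1+o(1))r^\gamma$.

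\emph{Step 3: uniform convergence.} Fix $R>0$. By the Poincar\'e inequality with a trace term, and by \eqref{xiH1}, for every $x\in\Gamma$
\[
a_{Rr}(x)\le C_R\Big(r^{1-N/2}S^{1/2}+r^{1-N}\int_\Gamma h_\e\Big)\le C_Rr^{\gamma+1}.
\]
Also $S/\e\le Cr^\gamma$. For $i\in I$, the functions $r^{-\gamma-1}\xi_\e(x_i(ry),rs)$ are thus locally bounded and equi-H\"older, by \eqref{hold}. Step 2, Proposition \ref{lower} and \eqref{wxi} identify the limit:
\begin{equation}\label{unif}
w_\e(x_i(y),t)=mr^{\gamma+1}\big(W_i(y/r,t/r)+o(1)\big)\qquad\text{uniformly in }\Omega_\e\cap B_{Rr}(x_i).
\end{equation}
Likewise $r^{-\gamma-1}h_\e(x_i(ry))\to f_i$ locally uniformly.

\emph{Step 4: the supports.} By \eqref{sup} and \eqref{wxi}, we have $h_\e\le Cr^{\gamma+1}$ on $\Gamma$ and $w_\e\le Cr^{\gamma+1}$ in $\Omega_\e\cap\{t<r\}$. Moreover,
\[
g-\sqrt{\Lambda_\e}=m(p-\sigma_\e)\ge c\dist(\cdot,M)^\gamma-2mr^\gamma .
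\]
Lemma \ref{barrier} with $\beta=0$, $\rho=r$ and $\eta=Cr^{\gamma+1}$ shows that $h_\e=0$ at distance greater than $Rr$ from $M$, for a fixed large $R$.

Finally, let $i\in I$ and $y_0\notin\supp f_i$. Near $(y_0,0)$ the function $W_i$ is smooth and vanishes on $\{t=0\}$, and $\partial_tW_i(y_0,0)=-\hl f_i(y_0)$. By Lemma \ref{limit}, $d:=\hl f_i(y_0)+P_i(y_0)-1$ is positive. Take
\[
\beta:=-mr^\gamma\hl f_i(y_0),\qquad \rho:=\rho_1r,\qquad \eta:=\delta\rho_1r^{\gamma+1},
\]
where $C_0\delta<md/2$ and $\rho_1$ is small. For small $\e$, \eqref{unif} gives $w_\e\le\beta t+\eta$ in $\Omega_\e\cap B_{2\rho}(x_i(ry_0))$. By \eqref{hom}, $g-\sqrt{\Lambda_\e}-\beta\ge mr^\gamma d/2$ on $\Gamma\cap B_{3\rho}(x_i(ry_0))$. So Lemma \ref{barrier} gives $h_\e=0$ on $\Gamma\cap B_\rho(x_i(ry_0))$.

By compactness, the rescaled supports eventually lie in any given neighbourhood of $\supp f_i$. Together with Step 3, this proves their Hausdorff convergence and the uniform convergence of the profiles.
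\end{proof}

\appendix
\section{Results quoted from the literature}\label{app}

\begin{theorem}\label{known}
Let $D$ be a bounded $C^{2,\alpha}$ domain and let $\e>0$ be small.
\begin{enumerate}[\rm(i)]
\item \cite{BDM,BHP,BL,RTV} Problem \eqref{prob} has a minimizer. For every minimizer, $\phi_\e$ is Lipschitz, $|\Omega_\e|=|D|-\e$, and $-\Delta\phi_\e=\la_\e\phi_\e$ in $\Omega_\e$. There is $\Lambda_\e>0$ such that, in the viscosity sense, $|\nabla\phi_\e|=\sqrt{\Lambda_\e}$ on $\partial\Omega_\e\cap D$ and $|\nabla\phi_\e|\ge\sqrt{\Lambda_\e}$ on $\partial\Omega_\e\cap\partial D$.
\item \cite[Theorems 1.3 and 1.5]{NSV} For any choice of the minimizers, $\la_\e\to\la_0$ and $\phi_\e\to\phi_0$ uniformly as $\e\to0^+$. The boundary $\partial\Omega_\e$ is a $C^{1,1/2}$ hypersurface, and $\|\phi_\e\|_{C^{1,1/2}(\Omega_\e)}$ is bounded independently of $\e$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Kit}, with $s=1/2$}]\label{kitano}
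Let $a>0$ and let $B$ be a positive definite symmetric $n\times n$ matrix. There are $c>0$ and a positive definite symmetric matrix $A$ such that $f=c(1-\langle Ay,y\rangle)_+^{3/2}$ solves
\[
\min\big\{f,\ \hl f-a+\langle By,y\rangle\big\}=0\qquad\text{in }\R^n .
\]
\end{theorem}

Here $\hl f$ is continuous and the equation holds pointwise. When $a=1$, convexity shows that $f$ is the minimizer in Lemma \ref{limit} for $P=\langle By,y\rangle$, as used in Remark \ref{Rex}.

\end{document}
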